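\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title{A spectral Erd\H{o}s-Stone-Bollob\'{a}s theorem for arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a graph with chromatic number $r\geq3$ and degeneracy $d$. Put $b=0$ if $F$ has a color-critical edge; otherwise, let $b$ be the least degeneracy of a graph induced by two classes of a proper $r$-coloring of $F$. We prove that a graph $G$ of order $n$ with largest eigenvalue
\[
\mu(G)\geq\left(1-\frac{1}{r-1}+c\right)n
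\]
contains $F$ whenever $v(F)\leq e^{-Cd}c^{Cb}n$, where $C$ depends only on $r$.

For every $F$ and every small $c$, it follows that the order from which this condition forces $F$ has logarithm
\[
\Theta_r\bigl(\ln v(F)+d+b\ln(1/c)\bigr).
\]
The same holds for the corresponding edge condition. If $b=0$ and $v(F)\leq e^{-Cd}n$, the Tur\'{a}n graph is the unique extremal graph for both problems.\medskip

\textbf{Keywords:} \textit{largest eigenvalue; degenerate graph; Erd\H{o}s-Stone-Bollob\'{a}s theorem; Erd\H{o}s-Stone-Simonovits theorem}
\end{abstract}

How large must a graph be before the Erd\H{o}s-Stone theorem applies to a prescribed subgraph $F$? This note answers that question for all $F$, up to a constant factor in the exponent.

Let $r\geq3$ and $c>0$. By the theorems of Erd\H{o}s and Stone \cite{ErSt46} and of Erd\H{o}s and Simonovits \cite{ErSi66}, a graph $G$ of order $n$ with
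\begin{equation}\label{edge}
e(G)\geq\left(1-\frac{1}{r-1}+c\right)\frac{n^{2}}{2}
\end{equation}
contains a given $r$-chromatic graph $F$ once $n$ is large enough. When $F$ is complete $r$-partite with parts of size $s$, Bollob\'{a}s and Erd\H{o}s \cite{BoEr73} showed that $s$ can be of order $\ln n$. The right order, $\ln n/\ln(1/c)$, was found in \cite{BES76} and \cite{ChSz81}, and unequal parts were treated in \cite{BoKo94} and \cite{Ish02}. Nikiforov \cite{Nik09} obtained parts of logarithmic size from the weaker hypothesis
\begin{equation}\label{spec}
\mu(G)\geq\left(1-\frac{1}{r-1}+c\right)n,
\end{equation}
where $\mu(G)$ is the largest adjacency eigenvalue. For a general $F$, such results apply only through a complete $r$-partite graph containing $F$, which may require $n$ to be exponential in the order of $F$.

Here we show that the required $n$ is linear in the order of $F$, and that two degeneracies govern the constant.

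Write $v(F)$ for the order of $F$, and $d(F)$ for its \emph{degeneracy}, that is, the largest minimum degree of a subgraph of $F$. Let $\chi(F)=r$. If deleting some edge lowers the chromatic number of $F$, set $b(F)=0$. Otherwise, let $b(F)$ be the least degeneracy of a subgraph induced by two color classes, taken over all proper $r$-colorings of $F$; in this case $1\leq b(F)\leq d(F)$. Our main result is the following.

\begin{theorem}\label{main}
For every $r\geq3$ there is $C>0$ such that if $c>0$ and a graph $G$ of order $n$ satisfies (\ref{spec}), then $G$ contains every $r$-chromatic graph $F$ with
\[
v(F)\leq e^{-Cd(F)}\,c^{Cb(F)}\,n.
\]
\end{theorem}

On the logarithmic scale, this is sharp for each individual $F$. Let $n_{0}(F,c)$ be the least integer $N\geq v(F)$ such that every graph of order $n\geq N$ satisfying (\ref{spec}) contains $F$.

\begin{theorem}\label{order}
If $r\geq3$, $0<c\leq1/(4r)$, and $\chi(F)=r$, then
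\[
\ln n_{0}(F,c)=\Theta\bigl(\ln v(F)+d(F)+b(F)\ln(1/c)\bigr),
\]
with implicit constants depending only on $r$. The same is true if (\ref{edge}) replaces (\ref{spec}) in the definition of $n_{0}(F,c)$.
\end{theorem}

For $b(F)=0$ we obtain an exact result. Let $T_{q}(n)$ be the $q$-partite Tur\'{a}n graph of order $n$.

\begin{theorem}\label{exact}
For every $r\geq3$ there is $C>0$ with the following property. Let $\chi(F)=r$, $b(F)=0$, and $v(F)\leq e^{-Cd(F)}n$. Among the $F$-free graphs of order $n$, the graph $T_{r-1}(n)$ is the only one maximizing the largest eigenvalue, and the only one maximizing the number of edges.
\end{theorem}

If $b(F)$ is replaced by $d(F)$ in Theorem \ref{main}, the constant can be made independent of $r$.

\begin{theorem}\label{abs}
There is an absolute constant $C$ such that if $r\geq3$, $c>0$, and a graph $G$ of order $n$ satisfies (\ref{spec}), then $G$ contains every $r$-chromatic graph $F$ with $v(F)\leq c^{Cd(F)}n$.
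\end{theorem}

Finally, we can tell when the Erd\H{o}s-Stone-Simonovits formula survives for a forbidden graph that grows with $n$.

\begin{corollary}\label{grow}
Let $r\geq3$ and $0<\varepsilon<1$, and let $C$ be as in Theorem \ref{main}. For large $n$, let $F_{n}$ be an $r$-chromatic graph with $v(F_{n})\leq n^{1-\varepsilon}$ and $d(F_{n})\leq(\varepsilon/2C)\ln n$. Then
\[
\lim_{n\rightarrow\infty}\frac{1}{n}\max\{\mu(G):v(G)=n,\ F_{n}\nsubseteq G\}=1-\frac{1}{r-1}
\]
if and only if $b(F_{n})=o(\ln n)$.
\end{corollary}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] The complete $r$-partite graph with $r-1$ parts of size $s$ and one part of size $t\geq s$ has $d(F)=(r-1)s$ and $b(F)\leq s$. So, for fixed $r$ and $\varepsilon$, Theorem \ref{main} allows $t=\lfloor n^{1-\varepsilon}\rfloor$ and $s$ of order $\ln n/\ln(1/c)$, whereas \cite{Nik09} gives $s=\lfloor(c/r^{r})^{r}\ln n\rfloor$. For fixed $r$, Theorem \ref{order} contains the order of magnitude found by Chv\'{a}tal and Szemer\'{e}di \cite{ChSz81}; their constant, however, does not depend on $r$.

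\item[-] No relation between $F$, $c$ and $n$ is assumed beyond those displayed. For fixed $c$, Theorem \ref{main} embeds graphs of bounded degeneracy and linear order, with no restriction on the maximum degree. It also embeds graphs of polynomial order and logarithmic degeneracy. The version for growing graphs in \cite[Theorem 3.6]{Nik11} requires $v(F_{n})=o(\ln n)$.

\item[-] For fixed $F$ and $c\rightarrow0$, the role of $b(F)$ is familiar. By the work of Erd\H{o}s and Simonovits (see \cite{Sim68}), the error term is governed by the bipartite graphs induced by two color classes, and Alon, Krivelevich and Sudakov \cite{AKS03} bounded the Tur\'{a}n numbers of bipartite graphs in terms of degeneracy. Likewise, for fixed $F$ and large $n$, the edge part of Theorem \ref{exact} is due to Simonovits \cite{Sim68}, and Nikiforov \cite{Nik09a} proved a spectral version for complete multipartite graphs with an added edge. What is new here is the uniformity in $F$.

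\item[-] Lee \cite{Lee17} proved a bipartite counterpart of Theorem \ref{abs}, under an edge density condition, in his solution of the Burr-Erd\H{o}s conjecture on Ramsey numbers of degenerate graphs. Recently his Ramsey bound was improved to $2^{O(d(F)\chi(F))}v(F)$ by Chen and Lin \cite{ChLi26}, and to $2^{O(d(F)^{2})}v(F)$ for large $F$ by Dragani\'{c} and Sudakov \cite{DrSu26}, whose method embeds sparse graphs in graphs with many cliques.
\end{itemize}

\subsubsection*{Proofs}

Let us first describe the method. We choose a random complete multipartite subgraph of $G$ and embed $F$, by a random greedy process, into the common neighborhoods of its parts. The choice is a form of dependent random choice (compare \cite{AKS03} and \cite{FSSTZ}), and the control of such a process by negative moments of codegrees is due to Lee \cite{Lee17}. For $p=D$, our embedding lemma is a tool of the same kind as those behind \cite{ChLi26} and \cite{DrSu26}, and no novelty is claimed for that case. To count complete multipartite subgraphs we use a relative form of an argument of Mubayi \cite{Mub26}.

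The main difficulty is to pay the factor $\ln(1/c)$ only $b(F)$ times rather than $d(F)$ times. For this we take two short parts and $r-2$ long ones. The long parts are affordable because, when one pair of classes is sparse, all other pairs can be made almost complete.

Throughout, $q=r-1$ and $\lambda=1-1/q$. We write $\Gamma(X)$ for the set of common neighbors of the vertices in $X$. A \emph{weight} on $G$ is a probability measure $\nu$ on $V(G)$. It is \emph{$\alpha$-bounded} if $\nu(x)\leq\alpha$ for every vertex $x$. We write $\nu|S$ for $\nu$ conditioned on $S$, and $e_{\nu}(S)=\sum\nu(x)\nu(y)$, where the sum is over the ordered pairs of adjacent vertices of $S$. If $G[S]$ is $q$-colorable, the Cauchy-Schwarz inequality gives
\begin{equation}\label{col}
e_{\nu}(S)\leq\lambda\,\nu(S)^{2}.
\end{equation}

Given weights $\nu_{1},\ldots,\nu_{k}$ and positive integers $t_{1},\ldots,t_{k}$, let $L_{i}$ be a list of $t_{i}$ random vertices with law $\nu_{i}$, all choices being independent. Lists form a \emph{frame} if any two entries from different lists are adjacent. Let $Z$ be the probability that $L_{1},\ldots,L_{k}$ form a frame, and let $Z_{j}$ be the same probability with $L_{j}$ omitted. A \emph{random transversal} is a $k$-tuple with law $\nu_{1}\times\cdots\times\nu_{k}$.

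We use two known facts. The first is a direct calculation, and the second is the spectral Tur\'{a}n theorem.

\begin{fact}\label{tsize}
$2e(T_{q}(n))\geq\lambda n^{2}-q/4$.\hfill$\square$
\end{fact}

\begin{fact}[\cite{Nik07}]\label{stur}
If $G$ is a $K_{q+1}$-free graph of order $n$, then $\mu(G)<\mu(T_{q}(n))$ unless $G=T_{q}(n)$.\hfill$\square$
\end{fact}

Our first lemma turns many frames into a copy of $F$.

\begin{lemma}\label{emb}
Let $k\geq2$ and $2\leq p\leq D$ be integers, and let $X\geq D\ln(2k)$. Let $F$ be properly colored with colors $1,\ldots,k$. Suppose that its vertices are ordered so that each has at most $D$ earlier neighbors, and each vertex of color $1$ or $2$ has at most $p$ earlier neighbors of these two colors.

Let $\nu_{1},\ldots,\nu_{k}$ be $(e^{X}/n)$-bounded weights on a graph $G$ of order at most $n$. Let $t_{1},t_{2}\geq3p$, and $t_{j}\geq2D^{2}/p$ for $j\geq3$. Suppose that $Z>0$ and $Z\geq e^{-pX}Z_{j}$ for all $j$.

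If $v(F)\leq e^{-10X}n$, then $F$ embeds in $G$, with the vertices of color $j$ mapped into the support of $\nu_{j}$.
\end{lemma}

\begin{proof}
\emph{Choice of the frame.} Given a frame, let $V_{j}$ be the common neighborhood of all lists other than $L_{j}$. For a color $j$ and a sequence $I=(i_{1},\ldots,i_{s})$ of $s\leq D$ colors different from $j$, set
\[
M_{j,I}=\sum_{x_{1}\in V_{i_{1}},\ldots,x_{s}\in V_{i_{s}}}
\frac{\nu_{i_{1}}(x_{1})\cdots\nu_{i_{s}}(x_{s})}
{\nu_{j}\bigl(V_{j}\cap\Gamma(x_{1},\ldots,x_{s})\bigr)^{t_{j}}}.
\]
The set in the denominator contains every entry of $L_{j}$, so it has positive weight.

Fix $x_{1},\ldots,x_{s}$ and a frame formed by the lists other than $L_{j}$; these determine $V_{j}$. The corresponding term occurs only if all entries of $L_{j}$ fall in $V_{j}\cap\Gamma(x_{1},\ldots,x_{s})$, and the probability of this equals the denominator. Hence, conditional on the $k$ lists forming a frame, $\E M_{j,I}\leq Z_{j}/Z\leq e^{pX}$. There are at most $k^{D+1}$ pairs $(j,I)$, so we can fix a frame such that, for all $j$ and $I$,
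\begin{equation}\label{Mbound}
2^{D}M_{j,I}\leq(2k)^{D+1}e^{pX}\leq e^{2pX}=:B.
\end{equation}

\emph{The process.} Write $\kappa(v)$ for the color of $v$, and $Q_{v}$ for the set of its earlier neighbors. We choose the images $f(v)$ in the given order. On reaching a vertex $v$ of color $j$, put
\[
A_{v}=V_{j}\cap\Gamma(f(Q_{v})),\qquad\rho_{v}=1/\nu_{j}(A_{v}).
\]
As above, $A_{v}$ contains the entries of $L_{j}$, so $1\leq\rho_{v}<\infty$. If the vertices already used carry more than half of $\nu_{j}(A_{v})$, stop. Otherwise choose $f(v)$ according to $\nu_{j}$ conditioned on the unused part of $A_{v}$. Put $\rho_{v}=0$ if $v$ is never reached. Given the past,
\begin{equation}\label{step}
\Pr(f(v)=x)\leq2\rho_{v}\nu_{j}(x)\quad\text{for every }x.
\end{equation}
If the process never stops, $f$ is the required embedding.

\emph{Moments.} Let $v$ have color $j$, and let $Q_{v}=\{u_{1},\ldots,u_{s}\}$, listed in order. Set $Y_{v}=\rho_{v}^{t_{j}}/(\rho_{u_{1}}\cdots\rho_{u_{s}})$ if $v$ is reached, and $Y_{v}=0$ otherwise. Each $\rho_{u}$ is determined before $f(u)$ is chosen. Applying (\ref{step}) to $u_{s},\ldots,u_{1}$ in turn, we get, for any $x_{1},\ldots,x_{s}$,
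\[
\E\prod_{l=1}^{s}\frac{\mathbf{1}[f(u_{l})=x_{l}]}{\rho_{u_{l}}}\leq2^{s}\prod_{l=1}^{s}\nu_{\kappa(u_{l})}(x_{l}),
\]
where the product on the left is zero if some $u_{l}$ is not embedded. When $v$ is reached, $\rho_{v}$ depends only on $f(Q_{v})$. Summing over $x_{l}\in V_{\kappa(u_{l})}$ and using (\ref{Mbound}), we find that $\E Y_{v}\leq B$.

Put $p_{1}=p_{2}=p$, and $p_{j}=D$ for $j\geq3$. We claim that $\E\rho_{v}^{p_{\kappa(v)}}\leq B$ for all $v$. Assume this for the vertices preceding $v$, and let $j=\kappa(v)$. Set $\sigma=p_{j}/t_{j}$ and $w=\sum_{u\in Q_{v}}1/p_{\kappa(u)}$. If $j\leq2$, then $w\leq2$ and $\sigma\leq1/3$. If $j\geq3$, then $w\leq D/p$ and $\sigma\leq p/(2D)$. In both cases $\sigma(1+w)\leq1$, and H\"{o}lder's inequality gives
\[
\E\rho_{v}^{p_{j}}\leq\E\Bigl[Y_{v}^{\sigma}\prod_{u\in Q_{v}}\rho_{u}^{\sigma}\Bigr]
\leq(\E Y_{v})^{\sigma}\prod_{u\in Q_{v}}\bigl(\E\rho_{u}^{p_{\kappa(u)}}\bigr)^{\sigma/p_{\kappa(u)}}
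\leq B^{\sigma(1+w)}\leq B.
\]
This proves the claim. As $p_{j}\geq p\geq2$, it follows that $\E\rho_{v}\leq e^{2X}$ and $\E\rho_{v}^{2}\leq e^{4X}$.

\emph{With positive probability the process never stops.} Put $\alpha=e^{X}/n$ and $m=e^{-3X}n$, so that $e^{2X}=1/(\alpha m)$. Note that $m\geq64v(F)$. By Markov's inequality, the conditions
\begin{equation}\label{good}
\sum_{v}\rho_{v}\leq\frac{1}{16\alpha},\qquad\max_{v}\rho_{v}\leq\frac{1}{\alpha\sqrt{m}}
\end{equation}
fail with total probability at most $16v(F)/m+v(F)/m<1/3$.

Fix a color $j$ and a set $A$ with $\nu_{j}(A)\geq\alpha\sqrt{m}$. Let $\xi_{u}=\nu_{j}(f(u))/\alpha$ if $u$ is embedded in $A$, and $\xi_{u}=0$ otherwise. Then $0\leq\xi_{u}\leq1$, and by (\ref{step}) the expectation of $\xi_{u}$ given the past is at most $2\rho_{u}\nu_{j}(A)$. Since $e^{z}\leq1+2z$ on $[0,1]$, successive conditioning gives
\[
\E\exp\Bigl(\sum_{u}\xi_{u}-4\nu_{j}(A)\sum_{u}\rho_{u}\Bigr)\leq1.
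\]
If (\ref{good}) holds and more than half of $\nu_{j}(A)$ gets used, the exponent is at least $\nu_{j}(A)/(4\alpha)\geq\sqrt{m}/4$. This event therefore has probability at most $e^{-\sqrt{m}/4}$.

If (\ref{good}) holds and the process stops at $v$, then this event occurs for $j=\kappa(v)$ and $A=A_{v}$. There are at most $k(n+1)^{D}$ possibilities for the pair $(j,A)$. Since $n\geq e^{10X}\geq e^{27}$, we have
\[
\sqrt{m}\geq n^{0.35}\geq4X(1+\ln(n+1))\geq4\ln\bigl(2k(n+1)^{D}\bigr).
\]
Thus the process stops with probability less than $1/3+1/2$.
\end{proof}

Next we count frames. Let $\Pi=[t_{1}]\times\cdots\times[t_{k}]$. For $\pi\in\Pi$, let $x_{\pi}$ be the $k$-tuple whose $i$th term is the entry of $L_{i}$ in position $\pi_{i}$. Fix $l\in[k]$. For $J\subseteq\Pi$, let $P(J)$ be the probability that $L_{1},\ldots,L_{l}$ form a frame and $x_{\pi}$ is a $k$-clique for every $\pi\in J$. Thus $P(\Pi)=Z$. The case $l=1$ of the following inequality, and part (i) of Lemma \ref{count}, are essentially in \cite{Mub26}.

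\begin{lemma}\label{hol}
If $P(\varnothing)>0$ and $J\neq\varnothing$, then
\[
P(J)/P(\varnothing)\leq\bigl(Z/P(\varnothing)\bigr)^{|J|/|\Pi|}.
\]
\end{lemma}

\begin{proof}
Consider $\E\prod_{\pi}g_{\pi}(x_{\pi})$ for nonnegative functions $g_{\pi}$. If all lists except $L_{i}$ are fixed, the expectation over $L_{i}$ factors as $h_{1}\cdots h_{t_{i}}$, where $h_{s}$ involves the $g_{\pi}$ with $\pi_{i}=s$. By H\"{o}lder's inequality, $\E\prod_{s}h_{s}\leq\prod_{s}(\E h_{s}^{t_{i}})^{1/t_{i}}$. Here $\E h_{s}^{t_{i}}$ is the original expression with the $i$th coordinate of the index of every function changed to $s$. Doing this for $i=1,\ldots,k$, we obtain
\[
\E\prod_{\pi}g_{\pi}(x_{\pi})\leq\prod_{\pi'\in\Pi}\Bigl(\E\prod_{\pi}g_{\pi'}(x_{\pi})\Bigr)^{1/|\Pi|}.
\]
For $\pi\in J$, let $g_{\pi}$ be the indicator of $k$-cliques. For $\pi\notin J$, let it be the indicator of tuples whose first $l$ terms form a clique. The left side is then $P(J)$, and the right side is $Z^{|J|/|\Pi|}P(\varnothing)^{1-|J|/|\Pi|}$.
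\end{proof}

In particular, for $k=2$, $l=1$ and $|J|=1$, we recover a standard bound:
\begin{equation}\label{kst}
\text{if a random transversal is an edge with probability}\geq a,\text{ then }Z\geq a^{t_{1}t_{2}}.
\end{equation}

\begin{lemma}\label{count}
Let $t=\max_{i}t_{i}$.

(i) If a random transversal is a clique with probability at least $\gamma>0$, then $Z\geq\exp(-k^{2}t^{2}/\gamma)$.

(ii) Suppose that the first two terms of a random transversal are adjacent with probability at least $a>0$. Let $0<\eta\leq k^{-2}$, and suppose that $\nu_{j}(\Gamma(x))\geq1-\eta$ whenever $i<j$, $j\geq3$, and $\nu_{i}(x)>0$. Then
\[
Z\geq a^{t_{1}t_{2}}\exp(-2k^{2}t^{2}\sqrt{\eta}).
\]
\end{lemma}

\begin{proof}
Take $l=1$ in (i) and $l=2$ in (ii), and condition on $L_{1},\ldots,L_{l}$ forming a frame. Let $\mathbf{J}$ be the random set of those $\pi$ for which $x_{\pi}$ is a clique, and put $\theta=\E|\mathbf{J}|/|\Pi|$. Since $\Pr(\mathbf{J}=J)\leq P(J)/P(\varnothing)$, Lemma \ref{hol} shows that the entropy of $\mathbf{J}$ satisfies
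\[
H(\mathbf{J})\geq\theta\ln\bigl(P(\varnothing)/Z\bigr).
\]
On the other hand, $\mathbf{J}$ is determined by at most $k^{2}t^{2}/2$ indicators of adjacency between entries of different lists.

In (i) we have $P(\varnothing)=1$, $\theta\geq\gamma$, and $H(\mathbf{J})\leq k^{2}t^{2}$, as required.

In (ii) we have $P(\varnothing)\geq a^{t_{1}t_{2}}$ by (\ref{kst}). The conditioning does not affect $L_{3},\ldots,L_{k}$, so each indicator vanishes with probability at most $\eta$, and has entropy at most $\eta\ln(e/\eta)\leq2\sqrt{\eta}$. Hence $H(\mathbf{J})\leq k^{2}t^{2}\sqrt{\eta}$ and $\theta\geq1-\binom{k}{2}\eta\geq1/2$, which proves (ii).
\end{proof}

Lemmas \ref{emb} and \ref{count}(i), with $p=D=2d$ and $t_{i}=6d$, give the following.

\begin{lemma}\label{dense}
For $k\geq2$ and $\gamma>0$ there is $C'$ with the following property. Let $d\geq1$ and $Y\geq0$. Let $\nu_{1},\ldots,\nu_{k}$ be $(e^{Y}/n)$-bounded weights on a graph $G$ of order at most $n$, such that a random transversal is a clique with probability at least $\gamma$. Then every properly $k$-colored graph with degeneracy at most $d$ and order at most $e^{-C'(d+Y)}n$ embeds in $G$, with color $j$ mapped into the support of $\nu_{j}$.\hfill$\square$
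\end{lemma}

The spectral hypothesis enters as follows. Let $G$ have order $n$ and $\mu=\mu(G)\geq n/3$. The \emph{Perron weight} $y$ is a nonnegative eigenvector to $\mu$ whose entries sum to $1$. As $\mu y(x)=y(\Gamma(x))\leq1$, it is $(3/n)$-bounded. Also, with $V=V(G)$,
\begin{equation}\label{perron}
e_{y}(V)=\mu\sum_{x}y(x)^{2}=\frac{\mu}{n}+\mu\sum_{x}\Bigl(y(x)-\frac{1}{n}\Bigr)^{2}\geq\frac{\mu}{n}.
\end{equation}

\begin{lemma}\label{mindeg}
Let $0<\ell<1$, $\sigma>0$, and $e_{y}(V)\geq\ell+\sigma$. Let $S$ maximize $e_{y}(S)-\ell y(S)^{2}$ among the subsets of the support of $y$. Put $\nu=y|S$ and $\alpha=3/(n\sqrt{\sigma})$. Then $\nu$ is $\alpha$-bounded, and $\nu(\Gamma(x))\geq\ell-\alpha$ for all $x\in S$.
\end{lemma}

\begin{proof}
We have $y(S)^{2}\geq e_{y}(S)\geq\sigma$, so $\nu$ is $\alpha$-bounded. Comparing $S$ with $S\setminus\{x\}$ gives $2y(x)\,y(\Gamma(x)\cap S)\geq\ell\bigl(2y(x)y(S)-y(x)^{2}\bigr)$. Dividing by $2y(x)y(S)$ completes the proof.
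\end{proof}

The last ingredient for the upper bounds is a stability statement of a standard type. Define
\[
\beta=\frac{1}{4r^{8}},\qquad\epsilon=\frac{\beta^{2}}{4r^{4}},\qquad\gamma=\frac{\epsilon}{r(2q)^{q}}.
\]
Given a weight $\nu$, a partition $W_{1},\ldots,W_{q}$ of the vertex set, and $x\in W_{i}$, put $\inn(x)=\nu(\Gamma(x)\cap W_{i})$. Let $\out(x)$ be the weight of the nonneighbors of $x$ outside $W_{i}$. Then
\begin{equation}\label{inout}
1-\nu(\Gamma(x))=\nu(W_{i})-\inn(x)+\out(x).
\end{equation}

\begin{lemma}\label{stab}
Let $\nu$ be a positive weight with $\nu(\Gamma(x))\geq\lambda-\epsilon$ for all vertices $x$. Suppose that $r$ independent $\nu$-random vertices form a clique with probability less than $\gamma$. Then there is a partition $W_{1},\ldots,W_{q}$ such that:

(a) $|\nu(W_{i})-1/q|\leq\beta$ for all $i$;

(b) $\nu(\Gamma(x)\cap W_{j})\geq\inn(x)$ for all $x$ and $j$;

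(c) if $S_{i}\subseteq W_{i}$ and $\nu(S_{i})\geq\beta$ for all $i$, then a random transversal for $\nu|S_{1},\ldots,\nu|S_{q}$ is a clique with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\omega_{j}$ be the probability that $j$ independent $\nu$-random vertices form a clique. The common neighborhood of at most $q-1$ vertices has weight at least $1/q-(q-1)\epsilon\geq1/(2q)$. Hence $\omega_{q}\geq(2q)^{-q}$.

Choose $K=(x_{1},\ldots,x_{q})$ from $\nu^{q}$ conditioned on being a clique, and set $U_{i}=\Gamma(K\setminus\{x_{i}\})$. Then $\E\nu(\Gamma(K))=\omega_{r}/\omega_{q}$. Also $\E e_{\nu}(U_{i})\leq\omega_{r}/\omega_{q}$, since an edge in $U_{i}$ completes $K\setminus\{x_{i}\}$ to an $r$-clique. So, for some $K$,
\[
\nu(\Gamma(K))+\sum_{i}e_{\nu}(U_{i})\leq r\gamma(2q)^{q}=\epsilon.
\]
The sets $U_{i}\setminus\Gamma(K)$ are disjoint, and each has weight at least $1/q-q\epsilon$. Adding the remaining vertices to one of them gives a partition with $\sum_{i}e_{\nu}(W_{i})\leq\epsilon+2q^{2}\epsilon\leq3r^{2}\epsilon$.

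Now take a partition minimizing $\sum_{i}e_{\nu}(W_{i})$. It satisfies (b), since no vertex can be moved profitably. Averaging (\ref{inout}) over $x$, we get
\[
\sum_{i}\bigl(\nu(W_{i})-1/q\bigr)^{2}+\sum_{x}\nu(x)\out(x)\leq\epsilon+3r^{2}\epsilon\leq\beta^{2}/r^{2}.
\]
This gives (a). It also shows that the transversal in (c) contains a nonadjacent pair with probability at most $r^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We prove the following statement.\medskip

$(\ast)$ \emph{If $G$ has order $n$, is not $q$-colorable, and $\mu(G)\geq\lambda n-q/(4n)$, then $F\subseteq G$.}\medskip

This suffices. Indeed, $T_{q}(n)$ is $F$-free. By Fact \ref{tsize}, an $F$-free graph with $\mu(G)\geq\mu(T_{q}(n))$ or $e(G)\geq e(T_{q}(n))$ satisfies the inequality in $(\ast)$, and so is $q$-colorable. It is therefore $T_{q}(n)$, by Fact \ref{stur} or by Tur\'{a}n's theorem.

By the choice of $C$, we may assume that $n$ is large in terms of $r$. Apply Lemma \ref{mindeg} with $\ell=\lambda-\epsilon/2$ and $\sigma=\epsilon/4$. We obtain a set $S$ and an $O_{r}(1/n)$-bounded weight $\nu$ on $G[S]$ with $\nu(\Gamma(x))\geq\lambda-\epsilon$ for all $x\in S$.

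We claim that $G[S]$ is not $q$-colorable. This is clear if $S=V$, so let $S\neq V$. By the choice of $S$,
\[
e_{y}(S)-\lambda y(S)^{2}\geq e_{y}(V)-\lambda+\frac{\epsilon}{2}\bigl(1-y(S)^{2}\bigr).
\]
If some $y(x)\leq1/(2n)$, then (\ref{perron}) gives $e_{y}(V)\geq(\mu/n)(1+1/(4n))>\lambda$. Otherwise $1-y(S)^{2}\geq1/(2n)$, while $e_{y}(V)-\lambda\geq-q/(4n^{2})$. In both cases the right side is positive, and the claim follows from (\ref{col}).

From now on we work in $G[S]$. If $r$ independent $\nu$-random vertices form a clique with probability at least $\gamma$, Lemma \ref{dense} gives $F$. Otherwise take the partition of Lemma \ref{stab}. Choose an edge $uv$ of $F$ and a proper $q$-coloring of $F-uv$. The vertices $u$ and $v$ have the same color, say $1$.

Suppose that $\inn(x)\geq\beta$ for some $x$. By (b), (c) and Lemma \ref{dense}, applied to the sets $\Gamma(x)\cap W_{i}$, the graph $F-u$ embeds in $\Gamma(x)$. Mapping $u$ to $x$ gives a copy of $F$.

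Suppose now that $\inn(x)<\beta$ for all $x$. By (\ref{inout}) and (a), $\out(x)\leq3\beta$ for all $x$. Some part, say $W_{1}$, contains an edge $xx'$. The sets
\[
S_{1}=W_{1}\setminus\{x,x'\},\qquad S_{i}=W_{i}\cap\Gamma(x,x')\quad(2\leq i\leq q)
\]
have weight at least $1/q-7\beta\geq\beta$. By (c) and Lemma \ref{dense}, $F-u-v$ embeds with color $i$ mapped into $S_{i}$. Mapping $u,v$ to $x,x'$ completes a copy of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $d=d(F)$ and $b=b(F)$. By (\ref{col}) and (\ref{perron}), $G$ is not $q$-colorable, so the case $b=0$ follows from $(\ast)$. Let $b\geq1$, and put $\Lambda=d+b\ln(1/c)$. Note that $c<1/q\leq1/2$. In this proof, implicit constants depend only on $r$.

Apply Lemma \ref{mindeg} with $\ell=\lambda+c/2$ and $\sigma=c/2$, and replace $G$ by $G[S]$. Put $c_{1}=c/4$. Since $n\geq c^{-C}$, we obtain a positive weight $\nu$ such that
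\begin{equation}\label{deg}
\nu(x)\leq\frac{5}{n\sqrt{c}}\quad\text{and}\quad\nu(\Gamma(x))\geq\lambda+c_{1}\quad\text{for all }x.
\end{equation}
If $r$ independent $\nu$-random vertices form a clique with probability at least $\gamma$, we are done by Lemma \ref{dense}. So take the partition of Lemma \ref{stab}.

Choose $a\in(0,1]$ maximizing $a^{4}\nu(\{x:\inn(x)\geq a\})$, and set
\[
R=\{x:\inn(x)\geq a\},\qquad R^{\ast}=\{x:\inn(x)\geq\sqrt{a}\}.
\]
Some part has weight at least $1/q$, and by (\ref{inout}) and (\ref{deg}) all its vertices satisfy $\inn(x)\geq c_{1}$. Hence $a^{4}\nu(R)\geq c_{1}^{4}/q$. Comparing also $a$ with $\sqrt{a}$, we get
\begin{equation}\label{R}
a\geq c_{1}/q,\qquad\nu(R)\geq c_{1}^{4}/q,\qquad\nu(R^{\ast})\leq a^{2}\nu(R).
\end{equation}

If $a\geq\beta$, take $\nu_{1}=\nu|R$ and $\nu_{2}=\cdots=\nu_{r}=\nu$. By (b) and (c), a random transversal is a clique with probability at least $\beta^{q}/2$. Lemma \ref{dense}, with $Y=O(\ln(1/c))$, gives $F$.

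Assume therefore that $a<\beta$. Put $W_{i}'=W_{i}\setminus R^{\ast}$; by (a) and (\ref{R}), $\nu(W_{i}')\geq1/(2q)$. For $x\in W_{i}'$, relations (\ref{inout}) and (\ref{deg}) give
\[
\nu(W_{i})+\out(x)\leq1/q+\sqrt{a}.
\]
In particular, every part has weight at most $1/q+\sqrt{a}$, and hence at least $1/q-(q-1)\sqrt{a}$. Consequently,
\begin{equation}\label{out}
\out(x)\leq q\sqrt{a}\quad\text{for all }x\notin R^{\ast}.
\end{equation}
By (\ref{R}), we may number the parts so that $R'=R\cap W_{1}'$ has weight at least $\nu(R)/(2q)$. Define
\[
\nu_{1}=\nu|R',\qquad\nu_{j+1}=\nu|W_{j}'\quad(1\leq j\leq q).
\]
These weights are $(e^{O(\Lambda)}/n)$-bounded. Every $x\in R'$ satisfies $\nu_{2}(\Gamma(x))\geq a-a^{2}\geq a/2$. Together with (\ref{out}), this shows that Lemma \ref{count}(ii) applies with $a/2$ in place of $a$ and with $\eta=2q^{2}\sqrt{a}\leq r^{-2}$.

Fix a proper $r$-coloring of $F$ in which the classes $1$ and $2$ induce a graph $F'$ of degeneracy $b$. In any nonempty set $U\subseteq V(F)$, fewer than half of the vertices have more than $4d$ neighbors in $U$, and fewer than half have more than $4b$ neighbors in $U$ along edges of $F'$. Repeatedly removing a vertex of neither kind, and then reversing the order, we get an ordering in which every vertex has at most $4d$ earlier neighbors in $F$ and at most $4b$ in $F'$.

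Now set
\[
D=4d,\quad p=\max\{4b,\lceil a^{1/12}D\rceil\},\quad t_{1}=t_{2}=3p,\quad t_{j}=\lceil2D^{2}/p\rceil\quad(j\geq3).
\]
Then $4\leq p\leq D$, and $t_{i}\leq3D^{2}/p$ for all $i$. By Lemma \ref{count}(ii),
\[
\frac{1}{p}\ln\frac{1}{Z}\leq9p\ln\frac{2}{a}+O\Bigl(\frac{a^{1/4}D^{4}}{p^{3}}\Bigr)
\leq36b\ln\frac{2}{a}+9Da^{1/12}\ln\frac{2}{a}+O(D).
\]
The function $a^{1/12}\ln(2/a)$ is bounded on $(0,1]$, and $\ln(2/a)=O(\ln(1/c))$ by (\ref{R}). So the right side is $O(\Lambda)$. As $Z_{j}\leq1$, Lemma \ref{emb} applies with some $X=O(\Lambda)$, and gives $F\subseteq G$ if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
Here all implicit constants are absolute. Write $d=d(F)$, and recall that $q<1/c$. As in the previous proof, pass to a weight $\nu$ satisfying (\ref{deg}). Set $p=D=2d$, $\nu_{i}=\nu$, and $t_{i}=t=6d$ for $i\in[r]$. Let $Z'$ be the probability that $q$ lists form a frame, so that $Z_{j}=Z'$ for all $j$. By (\ref{deg}) there is a $q$-clique, so $Z'>0$. By Lemma \ref{emb} with $X=O(d\ln(1/c))$, it is enough to show that
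\begin{equation}\label{ratio}
Z\geq c^{O(t^{2})}Z'.
\end{equation}

Condition on $L_{1},\ldots,L_{q}$ forming a frame, and let $z$ be an independent $\nu$-random vertex. Let $g_{i}$ be the fraction of positions in $L_{i}$ whose entries are not adjacent to $z$. By (\ref{deg}), $\E\sum_{i}g_{i}\leq1-qc_{1}$. Thus $\sum_{i}g_{i}\leq1-qc_{1}/2$ with probability at least $qc_{1}/2$. By the symmetry between the lists, with probability at least $c_{1}/2$ this holds and $g_{q}=\max_{i}g_{i}$. Given that event, the symmetry between positions shows that $z$ is adjacent to the first entry of $L_{q}$ with probability at least $qc_{1}/2\geq c_{1}$.

Put $L'=(L_{1},\ldots,L_{q-1})$ and $a=c_{1}^{2}/4$. Call a set $K$ of positions in $L'$ \emph{admissible} if $|K|\leq t$ and $K$ has at most $t/2$ positions in each list. There are at most $(eq)^{t}$ admissible sets. Let $U(L',K)$ be the set of vertices that are nonadjacent to the entries of $L'$ in exactly the positions of $K$. We have shown that, with probability at least $2a$, the vertex $z$ is adjacent to the first entry of $L_{q}$ and lies in $U(L',K)$ for an admissible $K$.

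Given $L'$, the entries of $L_{q}$ are independent with law $\nu|\Gamma(L')$. Call $(L',K)$ \emph{good} if $\nu(U(L',K))>0$ and a random transversal for $\nu|\Gamma(L')$ and $\nu|U(L',K)$ is an edge with probability at least $a$. Pairs that are not good contribute at most $a$ to the probability above. Hence there is an admissible $K$ with
\[
\E\bigl[\nu(U(L',K))\,\mathbf{1}[(L',K)\text{ is good}]\bigr]\geq a(eq)^{-t}.
\]
Add the list $L_{r}$. By (\ref{kst}) and Jensen's inequality, with probability at least
\[
\tau=a^{t^{2}}\bigl(a(eq)^{-t}\bigr)^{t}\geq c^{O(t^{2})},
\]
all entries of $L_{r}$ lie in $U(L',K)$ and are adjacent to all entries of $L_{q}$. In that case $x_{\pi}$ is an $r$-clique for every $\pi$ in the set $J$ of indices that avoid $K$.

Since $1-g\geq4^{-g}$ on $[0,1/2]$, we have $|J|\geq|\Pi|/4$. Lemma \ref{hol} with $l=q$ now gives $\tau\leq(Z/Z')^{1/4}$, which proves (\ref{ratio}).
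\end{proof}

For the lower bounds we adapt the construction of Bollob\'{a}s, Erd\H{o}s and Simonovits \cite{BES76}.

\begin{lemma}\label{low}
Let $\chi(F)=r$, $b=b(F)\geq1$, and $h=\lfloor n/(2q)\rfloor$. Suppose that $0<\varphi<1$, $n^{2}\varphi^{b/2}\leq1/4$, and $\varphi h^{2}\geq8$. Then there is an $F$-free graph of order $n$ with at least $e(T_{q}(n))+\varphi h^{2}/2$ edges.
\end{lemma}

\begin{proof}
Take two disjoint $h$-sets in one part of $T_{q}(n)$, and add each edge between them independently with probability $\varphi$. By Chebyshev's inequality, at least $\varphi h^{2}/2$ edges are added with probability at least $1/2$.

The resulting graph is $r$-partite, with the modified part split into two classes. A copy of $F$ would inherit a proper $r$-coloring. By the definition of $b$, some induced subgraph of $F$ with minimum degree at least $b$ would then embed in the added edges. We may assume that $v(F)\leq n$, so this has probability at most
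\[
\sum_{s\geq1}v(F)^{s}n^{s}\varphi^{sb/2}\leq\sum_{s\geq1}4^{-s}=\frac{1}{3}.
\]
Thus some outcome has both required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Since (\ref{edge}) implies (\ref{spec}), Theorem \ref{main} gives both upper bounds, and it suffices to prove the lower bound for the edge version. Write $n_{0}$ for that version, and put $d=d(F)$ and $b=b(F)$. By definition, $\ln n_{0}\geq\ln v(F)>1$.

Next we show that $\ln n_{0}=\Omega(d)$; we may assume that $d$ is large in terms of $r$. Put $\varphi=1-1/(2q)$ and $n=\lfloor\varphi^{-d/2}/2\rfloor$. As $\lambda+c\leq\varphi-1/(4q)$, the random graph $G(n,\varphi)$ satisfies (\ref{edge}) with probability at least $1/2$. The graph $F$ has a subgraph of some order $s\geq3$ with minimum degree $d$, and this subgraph appears with probability at most $(n\varphi^{d/2})^{s}\leq1/8$. Hence $n_{0}>n$.

It remains to show that $\ln n_{0}=\Omega(b\ln(1/c))$. We may assume that $b\geq1$. As $b\leq d$, we may also assume that $c$ is small in terms of $r$.

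If $b\leq3$, let $n$ be the largest multiple of $q$ not exceeding $\sqrt{2/c}$. Adding one edge to $T_{q}(n)$ gives a graph satisfying (\ref{edge}). It is $F$-free, since $F$ has no color-critical edge. So $\ln n_{0}\geq\ln n=\Omega(\ln(1/c))$.

If $b\geq4$, put $\varphi=4q^{2}c$, $h=\lfloor\varphi^{-b/4}/(4q)\rfloor$, and $n=2qh$. Then $n^{2}\varphi^{b/2}\leq1/4$ and $\varphi h^{2}\geq1/(64q^{2}\varphi)\geq8$. Since $\varphi h^{2}=cn^{2}$, Lemma \ref{low} gives an $F$-free graph of order $n$ satisfying (\ref{edge}). Hence $n_{0}>n\geq\varphi^{-b/4}/4$, completing the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{grow}]
By Fact \ref{tsize}, the Tur\'{a}n graph shows that the lower limit is at least $\lambda$. If $b(F_{n})=o(\ln n)$, then for each fixed $c\in(0,1)$ and large $n$ we have
\[
e^{-Cd(F_{n})}c^{Cb(F_{n})}n\geq n^{1-\varepsilon}\geq v(F_{n}).
\]
By Theorem \ref{main}, the upper limit is at most $\lambda$.

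Conversely, suppose that $b(F_{n})\geq\delta\ln n$ for some $\delta>0$ and infinitely many $n$. Lemma \ref{low} with $\varphi=e^{-6/\delta}$ shows that the upper limit is at least $\lambda+\varphi/(4q^{2})$.
\end{proof}

\subsubsection*{Concluding remark}

We have not determined the best constants in Theorem \ref{order}, nor their dependence on $r$. Theorem \ref{order} is a Tur\'{a}n counterpart of the conjecture of Conlon, Fox and Sudakov \cite{CFS15} that the logarithm of the Ramsey number of $F$ is $\Theta(\ln v(F)+d(F))$, with absolute constants. The present results do not settle that conjecture.

\end{document}
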